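\documentclass{elsart}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{frontmatter}

\title{Stable States of Peer-to-Peer Competition for Any Number of Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Lotka-Volterra model of Caram, Caiafa, Proto and Ausloos, in which
$n$ agents compete through a Gaussian function, of width $\sigma$, of their
difference in size. Its stable states were known from numerical work on five
and ten agents. We determine all stable fixed points for every $n\ge3$ and all
sufficiently small $\sigma$. Each consists of at most one agent of size near
$1$, a chain of pairs of size near $1/2$, and at most two further clusters. Up
to relabelling there are exactly $n-2$ of them for $n\le11$, eleven for $n=12$,
and $2n-12$ for $n\ge13$. The state with one leader and $n-1$ equal followers
is stable for every $\sigma$. For $\sigma\ge0.7$, whatever the number of
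agents, every positive trajectory converges, and it converges to that state
whenever the largest initial size is unique.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Lotka-Volterra equations are a common description of agents that share a
limited resource, whether species, firms or web sites. With constant
coefficients they produce both shared markets and markets with a single winner
\cite{Maurer}, and convergence to equilibrium is known under symmetry and
positivity assumptions on the coefficients \cite{CJR}. Much less is known when
the coefficients depend on the sizes of the agents.

Caram, Caiafa, Proto and Ausloos \cite{CCPA} proposed such a model, in which
competition is strongest between agents of similar size. For arbitrary $n$ they
linearized it at three trivial fixed points, none of which is linearly stable.
For $n=5$ a Newton-Raphson search gave three stable patterns, whose levels
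hold, from the top down, 1-4, 1-1-3 and 1-1-1-2 agents. For $n=10$ simulations
showed clusters, irregular oscillations and, for large $\sigma$, a single
leader. The authors noted that the lower levels were the more crowded.

Later work introduced a network representation \cite{CCP}, cooperation
\cite{CCAP}, a market capacity \cite{Sonubi} and asymmetric interactions
\cite{Stefani}. The nontrivial fixed points in \cite{CCAP} are again found
numerically, while \cite{Sonubi,Stefani} analyze three agents. We know of no
classification of the stable states for general $n$, and of no global
convergence theorem, for the model of \cite{CCPA}.

Here we prove a classification for narrow interaction functions and a
convergence theorem for wide ones. The classification accounts for the three
patterns seen at $n=5$. It also corrects two numerical conclusions of
\cite{CCPA}: the three patterns coexist when $\sigma$ is small, and the pattern
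1-2-3-4 reported at $n=10$ is unstable.

Three ideas come from the theory of identical coupled units. The separation of
perturbations within a cluster from those between clusters is standard
\cite{Kaneko,Okuda}. The instability of a slightly split cluster is a familiar
feature of symmetric bifurcations with a quadratic term \cite{IG}. Cross ratios
are conserved for sinusoidally coupled oscillators \cite{MMS}; here one of them
turns out to be monotone. What we need is proved below.

Section 2 presents the model and some identities. Section 3 contains the fixed
point analysis, followed by the cases of five and ten agents. Section 4 treats
the time evolution for $\sigma\ge0.7$, and Section 5 gives the conclusions.

\section{The competition model}

Let $n\ge3$, and put
\[
g(u)=e^{-u^2/\sigma^2},\qquad \omega(u)=-g'(u)=\frac{2u}{\sigma^2}\,g(u).
\]
The sizes $s_i\ge0$ obey Eq.~(3) of \cite{CCPA}, which we write as
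\begin{equation}\label{model}
\dot s_i=s_i\bigl(1-F(s_i)\bigr),\qquad F(u)=\sum_{j=1}^n s_j\,g(u-s_j).
\end{equation}
All agents move in the same field $F$. Positive sizes stay positive, equal
sizes stay equal, and the ranking of the agents never changes. A \emph{cluster}
is the set of all agents having a given size, called its \emph{level}. We
identify fixed points that differ by a relabelling. \emph{Stable} means
Lyapunov stable. \emph{Linearly stable} means that all eigenvalues of the
Jacobian matrix have negative real part.

We use the divided differences
\[
f[x,y]=\frac{f(x)-f(y)}{x-y},\qquad f[x,y,z]=\frac{f[x,y]-f[y,z]}{x-z},
\]
extended by continuity to equal arguments. For a set $G$ of agents, $E_G$
denotes the part of $F$ due to the agents outside $G$. We write $E$ when $G$ is
clear. If $G$ consists of $k$ agents of size $x$ and $l$ agents of size $y$,
then
\begin{equation}\label{two}
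F(x)-F(y)=(kx-ly)\bigl(1-g(x-y)\bigr)+E(x)-E(y).
\end{equation}
For two agents of sizes $x\ge y>0$, set
\[
c=\frac{x+y}2,\qquad q=1-g(x-y),\qquad I=xE(x)+yE(y).
\]
Equations (\ref{model}) and (\ref{two}) give
\begin{gather}
F[x,y]=q+E[x,y],\qquad \frac{d}{dt}\ln\frac xy=-(x-y)F[x,y],\label{ratio}\\
\dot c=c(1-2c)+xyq-I/2.\label{centre}
\end{gather}
Finally, the function $\psi(u)=u(1+g(u))$ is strictly increasing, because
\[
\psi'(u)=1+(1-2u^2/\sigma^2)g(u)\ge1-2e^{-3/2}>0 .
\]

\section{Analysis of the fixed points}

\subsection{Fixed points for arbitrary $n$ and $\sigma$}

\textbf{Lemma 1.} {\itshape
(a) A fixed point with some $s_i=0$ is unstable.

(b) At a positive fixed point, the spectrum of the Jacobian matrix consists of
its spectrum on the subspace where the clusters stay together, and of
$-xF'(x)$, taken $m-1$ times, for each cluster of $m$ agents at level $x$.

(c) At a stable fixed point any two agents, of sizes $x\ge y$, satisfy
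$F[x,y]\ge0$, with equality if $x>y$. Hence}
\begin{equation}\label{comp}
q=\max\{0,-E[x,y]\}.
\end{equation}

\emph{Proof.} (a) Either $F\equiv0$, or $F(0)<F(x)=1$, where $x$ is the least
positive size. In both cases a small positive $s_i$ grows exponentially while
the trajectory stays near the fixed point.

(b) The Jacobian matrix is
\[
J_{ij}=-s_i\bigl[\delta_{ij}F'(s_i)+g(s_i-s_j)+s_j\,\omega(s_i-s_j)\bigr].
\]
A vector with zero sum, supported on a cluster at level $x$, is an eigenvector
with eigenvalue $-xF'(x)$. These vectors span a complement of the stated
invariant subspace.

(c) If $x>y$ then $F(x)=F(y)=1$. If $x=y$ then $F'(x)\ge0$ by (b).
Equation (\ref{comp}) follows from (\ref{ratio}). \hfill$\Box$

Let $U$ be the uniform state $s_i=1/n$. It has $n-1$ zero eigenvalues, and
\cite{CCPA} relied on simulation for its instability.

\textbf{Proposition 2.} {\itshape Let $\sigma>0$. A positive fixed point with
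two levels and $k$ agents on the upper one exists if and only if $k<n/2$. It is
then unique, and we call it $S_k$. The point $S_1$ is linearly stable. The
points $S_k$ with $k\ge2$, and the point $U$, are unstable.}

\emph{Proof.} Let the levels be $x>y$, and put $l=n-k$ and $r=1-k/l$. By
(\ref{two}), a fixed point has $kx=ly$, which requires $k<l$. The remaining
equation is
\begin{equation}\label{Psi}
\Psi_k(x):=kx\bigl(1+g(rx)\bigr)=k\psi(rx)/r=1,
\end{equation}
and it has exactly one positive root. In the invariant plane of these two
clusters, $\rho=\ln(kx/ly)$ obeys
\begin{equation}\label{rho2}
\dot\rho=-(kx-ly)\bigl(1-g(x-y)\bigr).
\end{equation}
In the coordinates $(\rho,x)$ the linearization at $S_k$ is triangular, with
negative eigenvalues $-kx(1-g(x-y))$ and $-x\Psi_k'(x)$. Since
$F'(y)>0>F'(x)$, Lemma 1(b) gives the claims about $S_k$.

Now take $k=1$ and start near $U$ with $x>y$. In a small neighbourhood of $U$
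the quantity $(n-1)y-x$ is bounded below by a positive constant. By
(\ref{rho2}), $\ln(x/y)$ increases there, and hence does so at a rate bounded
away from zero. The trajectory therefore leaves the neighbourhood.
\hfill$\Box$

\subsection{All stable fixed points for small $\sigma$}

A \emph{type} is a triple $(\varepsilon,p,T)$, where $\varepsilon\in\{0,1\}$,
$p\ge0$ is an integer, $T$ is a strictly increasing list of integers $m\ge3$,
and
\[
n=\varepsilon+2p+\sum_{m\in T}m .
\]
It is \emph{admissible} in the following four cases.
\begin{itemize}
\item Case A: $T$ is empty.
\item Case B: $T=(m)$ and $\varepsilon+p\ge1$.
\item Case C: $T=(3,m)$ with $m\ge7$, and $p\ge1$.
\item Case D: $T=(3,6)$ and $p\ge2$.
\end{itemize}
Put $L=\sqrt{2\ln(1/\sigma)}$.

\textbf{Theorem 3.} {\itshape For each $n\ge3$ there is $\sigma_0(n)>0$ such
that, for $0<\sigma<\sigma_0(n)$, Eq.~(\ref{model}) has exactly one stable
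fixed point for each admissible type, and no other. All of them are linearly
stable. Their number is
\begin{equation}\label{count}
N(n)=\begin{cases}n-2,&3\le n\le11,\\ 11,&n=12,\\ 2n-12,&n\ge13.\end{cases}
\end{equation}
As $\sigma\to0$, the fixed point of type $(\varepsilon,p,T)$ has $\varepsilon$
sizes tending to $1$, $2p$ sizes tending to $1/2$ and, for each $m\in T$, a
cluster of $m$ agents whose level tends to $1/m$.

If $p=1$, the two sizes near $1/2$ differ exactly when $T$ is not empty. If
$p\ge2$, the sizes near $1/2$ form pairs $x_1>y_1>x_2>\dots>y_{p-1}>x_p=y_p$,
with centres $c_k$, and for $k<p$}
\begin{equation}\label{shape}
c_k-c_{k+1}\sim\sigma L,\qquad x_k-y_k\sim2\sigma\sqrt{(p-k)\sigma L}.
\end{equation}

In particular, in every such state no level holds more agents than a level
below it.

Steps 1 to 3 of the proof restrict the form of a stable fixed point. Steps 4
and 5 construct the remaining candidates and decide their stability.
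Throughout, $n$ is fixed and $\sigma\to0$. A quantity is \emph{negligible} if
it is $O(e^{-\kappa/\sigma^2})$ for some $\kappa>0$.

\medskip\noindent\emph{Step 1. Groups and bands.}
Consider stable fixed points along a sequence $\sigma\to0$. They are positive,
so $F(s_i)=1$ and $s_i\le1$. Since $|u|g(u)\le\sigma$, we also have
$1=F(s_i)\le n(s_i+\sigma)$, so the sizes are bounded away from zero. Pass to a
subsequence on which the ranking and the clusters are fixed, each $s_i$
converges, and each $(s_i-s_j)/\sigma$ converges in $[-\infty,\infty]$.

Two agents are in the same \emph{band} if $s_i-s_j\to0$, and in the same
\emph{group} if $s_i-s_j=O(\sigma)$. A group is \emph{tight} if its diameter is
$o(\sigma)$. On the interval spanned by a group $G$, the functions $E_G$,
$\sigma E_G'$ and $\sigma^2E_G''$ tend to zero uniformly.

A group with at least three members is tight. To see this, let $x\ge y$ be the
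sizes of its two highest members, and put $h(u)=e^{-u^2}$. These two agents
contribute $\sigma q\to0$ to $\sigma F[x,y]$. Any other member $j$ contributes
in the limit a positive multiple of $h[\alpha_j,\beta_j]$, where
\[
\alpha_j=\lim\frac{x-s_j}\sigma\ \ge\ \beta_j=\lim\frac{y-s_j}\sigma\ \ge\ 0 .
\]
This contribution is negative unless $\alpha_j=\beta_j=0$, when it vanishes. As
$F[x,y]\ge0$, every $\alpha_j$ is zero.

Because $F(s_i)=1$, a tight group of $m$ agents tends to $1/m$, and a group of
two that is not tight tends to a point of $(1/2,1)$. Suppose that a band with
limit above $1/2$ had two or more agents. Its two lowest agents would either
form a group that is not tight or lie in different groups, so $\liminf q>0$.
Higher agents contribute positively to $E[x,y]$, and lower ones negligibly.
This contradicts (\ref{comp}).

Thus at most one size has a limit above $1/2$, and that limit is $1$. Every
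other band has a limit $1/m$, with $m\ge2$, and consists of tight groups of $m$
agents. Let $\varepsilon$ be the number of sizes tending to $1$, and $p$ the
number of groups of two, which we call pairs.

\medskip\noindent\emph{Step 2. Groups of three or more agents.}
Let $G$ be a group of $m\ge3$ agents. On its interval $\sigma^2F''\to-2$, so
$G$ has at most two levels.

If it has one level $x$, then $E_G'(x)=F'(x)\ge0$. If it has two levels $x>y$,
strict concavity gives $F'(x)<0$, so by Lemma 1 the upper level holds one
agent. We then call $G$ \emph{split}. Since $x<(m-1)y$, Eq.~(\ref{two}) gives
$E_G[x,y]>0$. In both cases $E_G'\ge0$ at some point of the interval. Moreover
$G$ is not the whole system: otherwise $E_G=0$, so $G$ is not split and the
fixed point is $U$.

Let $\delta_+$ and $\delta_-$ be the limiting distances from $G$ to the nearest
outside agents above and below it, with the value $\infty$ if there is none. An
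outside agent $j$ at distance $d$ contributes $s_j\omega(d)$ to $E_G'$ if it
lies above, and $-s_j\omega(d)$ if it lies below. For $\sigma\le d\le1$ we have
$\sigma^2\ln\omega(d)=-d^2+o(1)$. Therefore
\begin{equation}\label{gap}
E_G'>0\ \text{ if }\delta_+<\delta_-,\qquad E_G'<0\ \text{ if }\delta_+>\delta_- .
\end{equation}
It follows that $\delta_+\le\delta_-$ and $\delta_+<\infty$. The highest group
of a band has $\delta_+>0$, hence $\delta_->0$, and so it is the only group of
that band.

The cardinalities of these groups therefore form a strictly increasing list
$T$, and $\varepsilon+p\ge1$. If the group at $1/m$ has another group below it,
then $\delta_+\le\delta_-<1/m$. The band just above it, at $1/m'$, must then
satisfy $m<2m'$.

For the first entry of $T$ we have $m'\le2$. So if $T$ has a second entry
$m_2$, its first entry is $3$ and $p\ge1$. The inequality $1/6\le1/3-1/m_2$
gives $m_2\ge6$, and a third entry would require $m_2<6$. Thus the type is
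either admissible or has $T=(3,6)$ and $p=1$. Call all these types
\emph{candidates}.

We record two further facts. For a split group, $E_G[x,y]$ is negligible and
$1-g(x-y)\sim(x-y)^2/\sigma^2$, so (\ref{two}) shows that $x-y$ is negligible.
If $p=1$, Eq.~(\ref{comp}) shows that $q$ is negligible for the pair.
Comparing distances as in (\ref{gap}), we have $q>0$ exactly when $T$ is not
empty.

\medskip\noindent\emph{Step 3. The chain of pairs.}
Let $p\ge2$. Number the pairs $x_k\ge y_k$ from the top, and define $c_k$,
$q_k$, $I_k$ as in Section 2. For $k<p$ put
\[
d_k=c_k-c_{k+1},\qquad e_k=y_k-x_{k+1},
\]
so that $e_k\to0$ and $e_k/\sigma\to\infty$. Let $-A_k$ and $B_{k-1}$ be the
contributions to $E[x_k,y_k]$ of all agents below and of all agents above pair
$k$, respectively. The numbers $A_k$ and $B_{k-1}$ are nonnegative, $A_p$ and
$B_0$ are negligible, and
\begin{equation}\label{AB}
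q_k=\max\{0,A_k-B_{k-1}\}.
\end{equation}
For $1\le k<p$ and small $\sigma$,
\begin{equation}\label{ABbound}
\frac{g(e_k)}{3\sigma}\le A_k,\,B_k\le n\,\omega(e_k).
\end{equation}
The upper bound holds because $\omega$ decreases beyond $\sigma$. For the lower
bound, keep only the nearest agent, whose size tends to $1/2$. A pair has width
less than $\sigma$, so the relevant average of $\omega$ is at least its average
over $[e_k,e_k+\sigma]$, which is asymptotic to $g(e_k)/\sigma$. Since
$e_{p-1}\to0$, (\ref{ABbound}) gives $B_{p-1}>A_p$, and so $q_p=0$.

We next bound $Q=\max_kq_k$. By (\ref{ABbound}),
\[
B_k\le12nLA_k\ \text{ if }e_k\le2\sigma L,\qquad
A_k,B_k\le\sigma^6\ \text{ if }e_k>2\sigma L .
\]
Since $A_k\le Q+B_{k-1}$, induction gives $A_k=O(L^p(Q+\sigma^6))$. The lower
bound in (\ref{ABbound}) then controls each $g(e_k)$, and yields
\[
I_k=O\bigl(\sigma L^p(Q+\sigma^6)\bigr),\qquad 1\le k\le p .
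\]
By (\ref{centre}),
\begin{equation}\label{V}
V_k:=x_ky_kq_k=c_k(2c_k-1)+I_k/2 .
\end{equation}
If $e_k>2\sigma L$ then $V_k\le A_k\le\sigma^6$. Otherwise (\ref{V}) gives
$V_k\le V_{k+1}+O(\sigma L)+I_k/2$. Starting from $V_p=0$, and using
$x_ky_k\to1/4$, we obtain $Q\le O(\sigma L)+o(Q)$. Hence $Q=O(\sigma L)$, and
\begin{equation}\label{cq}
c_k=\frac12+\frac{q_k}4+O(\sigma^{3/2}),\quad
x_k-y_k=O(\sigma^{3/2}L^{1/2}),\quad d_k=O(\sigma L).
\end{equation}

The width of a pair times $d_k/\sigma^2$ thus tends to zero. Agents beyond the
neighbouring pair are farther away by a distance much larger than $\sigma$.
Therefore $A_k\sim B_k\sim\omega(d_k)$.

Since $d_k/\sigma\to\infty$, (\ref{cq}) also gives $q_k-q_{k+1}\sim4d_k$. So
$q_k>0$ for $k<p$, and (\ref{AB}) gives by induction
\[
\omega(d_k)\sim q_1+\dots+q_k .
\]
Both this sum and $d_k$ lie between $\sigma$ and $O(\sigma L)$. Hence
$g(d_k)=\sigma^{2+o(1)}$, that is, $d_k\sim\sigma L$. Substituting back, we
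find for $k<p$
\begin{equation}\label{asym}
q_k\sim4(p-k)\sigma L,\qquad g(d_k)\sim b_k\sigma^2,\qquad b_k:=k(2p-k-1).
\end{equation}
This gives (\ref{shape}). Note that $b_0=0$ and $b_k-b_{k-1}=2(p-k)$.

\medskip\noindent\emph{Step 4. Existence, uniqueness and stability with the
clusters held together.}
Fix a candidate type, and specify which groups of $T$, if any, are split.
Restrict (\ref{model}) to the invariant subspace with the clusters found above.
We introduce coordinates $(\xi,\eta)$ in which it reads
\begin{equation}\label{normal}
\dot\xi=f(\xi,\eta),\qquad \dot\eta=D(\xi,\eta)\,\tau(\xi,\eta),
\end{equation}
where $D$ is diagonal and $(f,\tau)$ has a limit as $\sigma\to0$.

For a pair with $x>y$, use its centre $c$ and $a=\ln^2(x/y)/(4\sigma^2)$. Then
\[
x,y=c\bigl(1\pm\tanh(\sigma\sqrt a)\bigr),\qquad
\dot a=-2\Lambda a\,F[x,y],\qquad \Lambda=\frac{x-y}{\ln(x/y)} .
\]
Analytic functions symmetric in $x$ and $y$ are analytic in $(c,a)$, also
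across $a=0$. Interactions between different bands are negligible, so the
limits can be computed band by band.

(a) \emph{A band that is one cluster of $m\ge1$ agents at level $x$.} With
$\xi=x-1/m$ we have $f\to-\xi-m\xi^2$. There is no $\eta$.

(b) \emph{A split group of $m\ge3$ agents.} Take $\xi=y-1/m$,
$\eta=\sigma^{-2}\ln(x/y)$, $D=(x-y)/\sigma^2$ and $\tau=-F[x,y]$. By
(\ref{model}) and (\ref{two}),
\[
f\to-\xi-m\xi^2,\qquad \tau\to(m-2)y^2\eta .
\]

(c) \emph{The pair, when $p=1$ and $T$ is not empty.} Take $\xi=c-1/2$,
$\eta=a$, $D=2\Lambda a$ and $\tau=-F[x,y]$. By (\ref{ratio}) and
(\ref{centre}),
\[
f\to c(1-2c)+c^2\bigl(1-e^{-4c^2\eta}\bigr),\qquad \tau\to e^{-4c^2\eta}-1 .
\]

(d) \emph{The chain, when $p\ge2$.} Define $\bar d_k>0$ by
$g(\bar d_k)=b_k\sigma^2$, so that $\bar d_k\sim\sigma L$. Put
\[
c_k=\frac12+\sum_{j=k}^{p-1}\bar d_j+\frac\sigma L\,\xi_k\quad(k\le p),\qquad
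\frac{a_k}4=\sum_{j=k}^{p-1}\bar d_j+\frac\sigma L\,\eta_k\quad(k<p),
\]
and $a_p=\eta_p=0$. Take $D_k=\Lambda_ka_kL^2$ and
$\tau_k=-F[x_k,y_k]/(2\sigma L)$. For bounded $(\xi,\eta)$ we have
\begin{gather*}
q_k=a_k+O(\sigma^2L^2),\qquad I_k=O(\sigma^2),\\
A_k\sim B_k\sim\omega(d_k)\sim2\sigma L\,b_k\,e^{2(\xi_{k+1}-\xi_k)} .
\end{gather*}
Equations (\ref{centre}) and (\ref{ratio}) therefore give
\[
f_k\to\eta_k-\xi_k,\qquad
\tau_k\to b_ke^{2(\xi_{k+1}-\xi_k)}-b_{k-1}e^{2(\xi_k-\xi_{k-1})}-2(p-k).
\]

These estimates hold uniformly in a small fixed complex neighbourhood of the
origin. Indeed, differences $u$ of sizes from distinct bands keep
$\mathrm{Re}\,u^2$ bounded below by a positive constant there, and $E[x,y]$ is
still the average of $E'$ over the segment from $y$ to $x$. By Cauchy's
estimates, the derivatives of $(f,\tau)$ converge as well.

The limit map vanishes at the origin, where its derivative has the form
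\[
M=\begin{pmatrix}-\mathbf 1&M_{12}\\ M_{21}&M_{22}\end{pmatrix}.
\]
The matrix $H=M_{22}+M_{21}M_{12}$ is symmetric and block diagonal. Its block
is $(m-2)/m^2>0$ in case (b) and $-1$ in case (c). In case (d) it is the matrix
of the negative definite form
\[
-2\sum_{k=1}^{p-1}b_k(\eta_k-\eta_{k+1})^2,\qquad \eta_p=0 .
\]
Thus $M$ is invertible. By the inverse function theorem, for small $\sigma$ the
map $(f,\tau)$ has exactly one real zero in a fixed neighbourhood of the
origin, and this zero tends to the origin.

When no group of $T$ is split, this zero is a fixed point of (\ref{model}). We
only have to check that each $a$ is positive. In case (d),
$a_k\sim4(p-k)\sigma L$. In case (c), $q=-E[x,y]$ is negligible, hence so is
$a$. Then $E[x,y]\sim E'(c)<0$, and so $a\sim q>0$.

Conversely, take the stable fixed points of Steps 1 to 3. Their coordinates
tend to the origin: by Step 2 in cases (a) to (c), and by (\ref{cq}) and
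(\ref{asym}) in case (d). Here we use that $g(d_k)\sim g(\bar d_k)$ implies
$d_k-\bar d_k=o(\sigma/L)$. These fixed points therefore coincide with the zero
just found. At all the fixed points under consideration, the entries of $D$ are
positive and tend to zero.

At such a point the Jacobian matrix of (\ref{normal}) is
$\mathrm{diag}(\mathbf 1,D)(M+o(1))$. Deform $D$ linearly to $\sigma\mathbf 1$,
and the error term linearly to zero. We claim that, for small $\sigma$, no
eigenvalue meets the imaginary axis during this deformation.

Suppose that $\lambda$ is such an eigenvalue, with eigenvector $(\xi,\eta)$.
Since $|1+\lambda|\ge1$, we can eliminate $\xi$. This gives $\eta\ne0$ and
\[
\lambda\eta=D\Bigl(M_{22}+\frac{M_{21}M_{12}}{1+\lambda}+o(1)\Bigr)\eta .
\]
Hence $\lambda=o(1)$ and $\lambda D^{-1}\eta=(H+o(1))\eta$. Let $\Sigma$ be the
diagonal matrix equal to $1$ on the blocks (b) and to $-1$ on the others, so
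that $\Sigma H$ is positive definite. Multiply the last equation by
$\eta^*\Sigma$. The left side has zero real part and the right side has
positive real part. This proves the claim.

At the end of the deformation the eigenvalues are $-1+o(1)$ and
$\sigma(\mu+o(1))$, where $\mu$ runs over the eigenvalues of $H$. A split group
therefore produces an eigenvalue with positive real part, and cannot occur at a
stable fixed point. Without split groups, all eigenvalues on the subspace have
negative real part.

\medskip\noindent\emph{Step 5. Stability of the clusters against splitting.}
Exactly one fixed point remains for each candidate type. By Lemma 1(b), it is
linearly stable if $F'>0$ at each cluster of two or more agents, and unstable
if $F'<0$ at one of them.

If the lowest pair is a cluster, then $F'>0$ there. For $p\ge2$ this is the
inequality $B_{p-1}>A_p$, and for $p=1$ the only other agent lies above the
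pair. By (\ref{gap}), $F'>0$ also at every cluster of $T$, with one possible
exception: the cluster of three when $T=(3,6)$, for which
$\delta_+=\delta_-=1/6$.

In that case let $u_3$ and $u_6$ be the two levels. They differ negligibly from
$1/3$ and $1/6$. Put $\nu=1/(3\sigma^2)$ and $\omega_0=\omega(1/6)=\nu g(1/6)$.
We have
\begin{equation}\label{tie}
F'(u_3)=\sum_{s_j>u_3}s_j\,\omega(s_j-u_3)-6u_6\,\omega(u_3-u_6),
\end{equation}
and the subtracted term is asymptotic to $\omega_0$.

If $p\ge2$, then $I_p\sim g(d_{p-1})\sim p(p-1)\sigma^2$, and (\ref{V}) gives
$c_p-1/2\sim-p(p-1)\sigma^2/2$. The lowest pair alone contributes
$(e^{p(p-1)/6}+o(1))\,\omega_0$ to (\ref{tie}). Hence $F'(u_3)>0$.

If $p=1$, write the sizes of the pair as $c\pm z$. Both $z$ and $c-1/2$ are
negligible, so $q=-E[x,y]\sim\omega_0$. The quantities $u_3-1/3$, $u_6-1/6$ and
$I$ are $O(g(1/6))=O(q/\nu)$. Equation (\ref{centre}) and the definition of $q$
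give
\[
c-\frac12\sim\frac q4,\qquad z^2\sim\frac{\sigma^2q}4=\frac q{12\nu}.
\]
The subtracted term in (\ref{tie}) is $\omega_0(1+O(q))$. At the point $c-u_3$
we have $\omega'\sim-\nu\omega_0$ and $\omega''\sim\nu^2\omega_0$. Expanding
about this point, the pair contributes
\[
2c\,\omega+2z^2\omega'+cz^2\omega''+O(z^4\nu^4\omega_0)
=\omega_0\Bigl(1-\frac{\nu q}4+\frac{\nu q}{24}+o(\nu q)\Bigr).
\]
An agent near $1$ is at distance about $2/3$ and contributes
$o(\omega_0\nu q)$. Therefore $F'(u_3)\sim-\frac5{24}\,\omega_0\nu q<0$, and
this fixed point is unstable.

The linearly stable candidates are thus exactly the admissible ones. If other
stable fixed points existed along some sequence $\sigma\to0$, Steps 1 to 5
applied to that sequence would give a contradiction. So $\sigma_0(n)$ exists.

Finally, $n$ and $T$ determine $\varepsilon$ and $p$. Case A gives one type,
Case B gives $n-3$, Case C gives $\max\{0,n-11\}$, and Case D gives one type if
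$n\ge13$ and none otherwise. Adding these numbers gives (\ref{count}), and
Theorem 3 is proved. \hfill$\Box$

\subsection{Five and ten agents}

Table 1 lists the stable fixed points for the two values of $n$ studied in
\cite{CCPA}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$n$ & Type $(\varepsilon,p,T)$ & Agents per level, from the top\\
\hline
5 & $(1,2,\emptyset)$ & 1-1-1-2\\
  & $(0,1,(3))$ & 1-1-3\\
  & $(1,0,(4))$ & 1-4\\
\hline
10 & $(0,5,\emptyset)$ & 1-1-1-1-1-1-1-1-2\\
   & $(1,3,(3))$ & 1-1-1-1-1-2-3\\
   & $(0,3,(4))$ & 1-1-1-1-2-4\\
   & $(1,2,(5))$ & 1-1-1-2-5\\
   & $(0,2,(6))$ & 1-1-2-6\\
   & $(1,1,(7))$ & 1-1-1-7\\
   & $(0,1,(8))$ & 1-1-8\\
   & $(1,0,(9))$ & 1-9\\
\hline
\end{tabular}
\end{center}
\caption{All stable fixed points for small $\sigma$, according to Theorem 3.}
\end{table}

For $n=5$ these are Cases VI, IV and II of \cite{CCPA}. That paper reports only
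Case VI for $\sigma\le0.05$. In fact all three are stable for small $\sigma$,
and Case II is stable for every $\sigma$. Cases II and IV have exponentially
small eigenvalues, which may be why the numerical search did not retain them.

For $n=10$ the list contains the patterns 1-1-1-2-5, 1-1-8 and 1-9, seen in
\cite{CCPA} at $\sigma=0.11$, $0.31$ and $1.01$. It does not contain the
pattern 1-2-3-4, seen at $\sigma=0.01$ with levels near $1$, $1/2$, $1/3$ and
$1/4$. Lemma 1(b) applies directly at this value of $\sigma$. The cluster of
three is about half as far from the cluster below as from the cluster above. It
therefore has a positive eigenvalue close to
$\omega(1/12)/3\approx4\times10^{-28}$, far too small to affect a simulation.

\section{Time evolution for a wide interaction function}

For large $\sigma$ the limit of every positive trajectory can be read from the
initial ranking.

\textbf{Theorem 4.} {\itshape Let $n\ge3$ and $\sigma\ge0.7$. Suppose that all
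initial sizes are positive and that exactly $k$ agents have the largest one.
Then the trajectory converges to $S_k$ if $k<n/2$, and to $U$ otherwise. In
particular, $S_1$ is the only stable fixed point, and almost every trajectory
converges to it.}

We first need a property of the Gaussian that holds beyond its interval of
concavity. Put $\Delta=\sqrt5\,\sigma/2$.

\textbf{Lemma 5.} {\itshape There is $\kappa=\kappa(\sigma)>0$ such that
$g[-a,u,b]\le-\kappa$ whenever $a,b\ge0$, $a+b\le\Delta$ and $-a\le u\le b$.}

\emph{Proof.} By compactness it suffices to prove strict negativity. By scaling
and symmetry we may take $\sigma=1$ and $a\le b$, so that $a<1/\sqrt2$. If
$b\le1/\sqrt2$, the claim follows from $g''<0$ on $(-1/\sqrt2,1/\sqrt2)$.

Otherwise let $\phi$ be $g$ minus its chord over $[-a,b]$. Since
$e^{5/4}<7/2$, convexity gives $e^t<1+2t$ for $0<t\le5/4$. Taking $t=b^2$, we
see that the slope of the chord satisfies
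\[
\frac{g(b)-g(a)}{a+b}\ge-\frac{1-g(b)}b>-2b\,g(b)=g'(b).
\]
Thus $\phi'(b)<0$. As $\phi$ is convex on $[1/\sqrt2,b]$, it is positive on
$[1/\sqrt2,b)$. As it is concave on $[-a,1/\sqrt2]$, it is also positive on
$(-a,1/\sqrt2]$, and $\phi'(-a)>0$. Hence
\[
g[-a,u,b]=-\frac{\phi(u)}{(u+a)(b-u)}
\]
is negative, including in the limits $u=-a$ and $u=b$. \hfill$\Box$

\emph{Proof of Theorem 4.} For $k=n$ the system is a logistic equation. Let
$k<n$ and $l=n-k$, and number the leaders first. Let $x$ be their size. Let
$y$, $z$ and $R$ be the largest size, the smallest size and the total size of
the other agents. Constants below may depend on the trajectory.

\medskip\noindent\emph{Bounds.} We have $\dot x\le x(1-kx)$, while the total
size $Z=kx+R$ satisfies $\dot Z\ge Z(1-Z)$. Thus $x$ is bounded and bounded
away from zero. For $\rho=\ln(kx/R)$, Eq.~(\ref{model}) gives
\begin{equation}\label{rho}
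\dot\rho=(R-kx)\,\theta-W,
\end{equation}
where
\begin{align*}
\theta&=\frac1R\sum_{j>k}s_j\bigl(1-g(x-s_j)\bigr)\ge C_1(x-y)^2,\\
0\le W&=\frac1R\sum_{i,j>k}s_is_j\bigl(1-g(s_i-s_j)\bigr)\le C_2(y-z)^2,
\end{align*}
with $C_1,C_2>0$. Hence $\rho\le\max\{0,\rho(0)\}$, so $R$ and $y$ are bounded
away from zero.

Let $x_*>1/2$ be the root of $\psi(x_*)=1$. We claim that $\limsup x\le x_*$.
For $k\ge2$ this follows from $\dot x\le x(1-kx)$. Let $k=1$ and $\delta>0$.
When $\rho\ge\delta$ we have $x-y\ge x-R\ge(1-e^{-\delta})x$, so by (\ref{rho})
$\dot\rho$ is bounded above by a negative constant. Eventually, therefore,
$R\ge e^{-\delta}x$ and
\[
F(x)\ge x+Rg(x)\ge e^{-\delta}\psi(x).
\]
Letting $\delta\to0$ proves the claim. Since
\[
\psi(\Delta)=\tfrac{\sqrt5}2\bigl(1+e^{-5/4}\bigr)\sigma>1.43\,\sigma>1,
\]
all sizes eventually lie in $(0,\Delta)$.

\medskip\noindent\emph{The followers merge.} We show that
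\begin{equation}\label{merge}
\frac{y-z}{x-y}\to0 .
\end{equation}
This is trivial if $y=z$. Otherwise consider the cross ratio of $0,z,y,x$,
\[
X=\frac{x(y-z)}{z(x-y)} .
\]
By (\ref{model}),
\[
\frac d{dt}\ln\frac{x-y}x=-yF[x,y],\qquad
\frac d{dt}\ln\frac{y-z}z=-yF[y,z].
\]
Subtract these equations and apply Lemma 5 to each term of $F$, noting that
$z\le s_j\le x$. For large $t$ we obtain
\begin{equation}\label{cross}
\frac d{dt}\ln X=y(x-z)F[x,y,z]\le-C_3(x-z),\qquad C_3>0 .
\end{equation}

The integral of $x-z$ over time diverges. Indeed $|F'|=O(x-z)$ on $[z,x]$, so
$v=\ln(x/z)$ satisfies
\[
|\dot v|=|F(x)-F(z)|\le C_4(x-z)^2\le C_5(x-z)\,v .
\]
If the integral were finite, $v$ would be bounded away from zero. So would
$x-z=x(1-e^{-v})$, which is a contradiction. Thus (\ref{cross}) gives $X\to0$,
and (\ref{merge}) follows because $z\le x$.

\medskip\noindent\emph{Convergence.} By (\ref{merge}), $W=o(\theta)$, and
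(\ref{rho}) becomes
\[
\dot\rho=\theta\bigl(kx(e^{-\rho}-1)+o(1)\bigr).
\]
We always have $\rho>\rho_*:=\ln(k/l)$. For large $t$, (\ref{merge}) shows that
$\theta$ is bounded away from zero whenever $\rho-\rho_*$ is.

Fix $\delta>0$ and let $t$ be large. While
$\rho\ge\max\{0,\rho_*\}+\delta$, it decreases at a rate bounded away from
zero. While $\rho_*<\rho\le-\delta$, it increases; it thus stays away from
$\rho_*$, and its rate of increase is bounded away from zero. Therefore
$\rho\to\max\{0,\rho_*\}$.

If $k<l$, every follower now has size $kx/l+o(1)$, and
$\dot x=x(1-\Psi_k(x)+o(1))$. If $k\ge l$, every follower has size $x+o(1)$,
and $\dot x=x(1-nx+o(1))$. Both $\Psi_k(x)$ and $nx$ are strictly increasing,
so $x$ tends to the point where the relevant function equals $1$. The limit is
$S_k$ in the first case and $U$ in the second. The last assertion of the
theorem follows from Lemma 1(a) and Proposition 2. \hfill$\Box$

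\section{Conclusions}

The stable stationary states of peer-to-peer competition are now determined,
for every $n\ge3$, at both ends of the range of $\sigma$. For $\sigma\ge0.7$
there is no sustained oscillation, and any unique initial leader ends up above
a single cluster of followers. That state remains stable for every $\sigma$,
but for small $\sigma$ it is one of the $N(n)$ stable states in
Eq.~(\ref{count}).

For small $\sigma$, any partition of $n$ into distinct parts $m$ gives an
almost stationary arrangement of clusters at the levels $1/m$. Few of these
arrangements are stable. A cluster holds together only if the agents above it
affect the slope of the field at least as much as those below, while the gaps
between the levels $1/m$ tend to shrink downwards. Pairs are the exception,
because a pair can open slightly and remain stable. This is why stable states
can contain long chains of pairs but at most two larger clusters.

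Some questions remain open. The proof gives no explicit value of
$\sigma_0(n)$, and we do not claim that the constant $0.7$ is optimal. Theorem
3 concerns fixed points and does not exclude other attractors. The irregular
motion reported in \cite{CCPA} for $n=10$ and $\sigma=0.1$ still lacks a
rigorous description.

\end{document}
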